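\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[letterpaper,margin=1.04in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Cone}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\Lin}{\mathcal L}
\newcommand{\Haus}{\mathcal H}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks[2]
\title{Weak continuity of the $k$-curvature measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In this paper, we extend the $k$-curvature operator $H_k$, $1\le k<N$, to a Radon measure for every upper semicontinuous admissible function $u$ with $\Haus^{N-k+1}(\{u=-\infty\})=0$, and we prove that this measure is weakly continuous under almost everywhere convergence. For $k\ge2$ the condition is sharp: weak continuity fails at an integrable admissible function which equals $-\infty$ exactly on a disc of dimension $N-k+1$. We also characterize the compactly supported measures $\mu$ for which the Dirichlet problem for $H_k[u]=\mu$ in a ball has a bounded solution.
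\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper, we prove a sharp weak continuity theorem for the $k$-curvature operator and apply it to the equation
\begin{equation}\label{eq:problem}
 H_k[u]=\mu\quad\text{in }\Omega,
\end{equation}
where $1\le k<N$, $\Omega\subset\R^N$ is open, and $\mu$ is a nonnegative Radon measure. For $u\in C^2(\Omega)$ the operator is given by
\begin{equation*}
 H_k[u]=\sigma_k(\kappa_1,\ldots,\kappa_N)=\sigma_k(DX),
 \qquad X=\frac{Du}{\sqrt{1+|Du|^2}}.
\end{equation*}
Here $\sigma_k$ is the $k$-th elementary symmetric function, and the eigenvalues $\kappa_i$ of $DX$ are the principal curvatures of the graph of $u$. Thus $H_1$ is the mean curvature operator and $H_2$ is, up to a factor, the scalar curvature operator. For the theory of \eqref{eq:problem} with regular data, see \cite{CNS5,Iv,ILT,Kor,Tr}.

For the $k$-Hessian operator $\sigma_k(D^2u)$, Trudinger and Wang \cite{TW} proved that every proper $k$-convex function, bounded or not, carries a Hessian measure, and that this measure is weakly continuous under convergence in measure. Their theorem underlies the potential estimates of Labutin \cite{La}, the solvability criteria of Phuc and Verbitsky \cite{PV}, and the recent results of Liu, Ma and Zang \cite{LMZ} and of Ma and Wang \cite{MW}. The corresponding problem for $H_k$ is harder, because the admissible functions do not form a convex set and cannot simply be mollified. For sets of positive reach, curvature measures go back to Federer \cite{Fe}. Dai, Trudinger and Wang \cite{DTW} solved the problem for $k=1$. For $k\ge2$, Dai, Wang and Zhou \cite{DWZ} constructed the measure and proved its weak continuity for bounded, strictly subharmonic functions. To our knowledge, it has remained open whether the theorem of \cite{TW} has a full analogue for $H_k$ when $2\le k<N$. We show that the unrestricted analogue is false, and that it becomes true under a sharp condition on the size of $\{u=-\infty\}$.

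To state the results we need some notation. Let
\begin{equation*}
 \Gamma_k=\{\lambda\in\R^N:\sigma_j(\lambda)>0,\ 1\le j\le k\},
\end{equation*}
and put $\sigma_0=H_0=1$. For $p\in\R^N$, write $p^{\otimes2}=p\otimes p$, $W_p=\sqrt{1+|p|^2}$, $g_p=I+p^{\otimes2}$, and
\begin{equation*}
 \Cone_p=\{M=M^T:\text{ the eigenvalues of }g_p^{-1}M\text{ lie in }\overline\Gamma_k\}.
\end{equation*}
Since $DX=W_{Du}^{-1}\,g_{Du}^{-1}D^2u$, we have $\kappa\in\overline\Gamma_k$ if and only if $D^2u\in\Cone_{Du}$.

An upper semicontinuous function $u:\Omega\to[-\infty,\infty)$ is called \emph{admissible} if $D^2\varphi(x)\in\Cone_{D\varphi(x)}$ whenever $\varphi\in C^2$ and $u-\varphi$ has a finite local maximum at $x$. These are the viscosity subsolutions of $H_k=0$, and we denote their class by $\Psi_k(\Omega)$. A $C^2$ function is admissible if and only if $\kappa\in\overline\Gamma_k$ everywhere. It is \emph{strictly admissible} if $\kappa\in\Gamma_k$ everywhere. Finally, with $\Haus^s$ the $s$-dimensional Hausdorff measure, let
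\begin{equation*}
 \Psi_k^*(\Omega)=\bigl\{u\in\Psi_k(\Omega):\Haus^{N-k+1}(\{u=-\infty\})=0\bigr\}.
\end{equation*}
Weak convergence of measures always means convergence against $C_c(\Omega)$.

\begin{theorem}\label{thm:main}
Let $1\le k<N$. To every $u\in\Psi_k^*(\Omega)$ there corresponds a nonnegative Radon measure $\mu_k[u]$ on $\Omega$, compatible with restriction to open subsets, with the following properties.
\begin{enumerate}
\item If $u\in C^2(\Omega)$, then $\mu_k[u]=H_k[u]\,dx$.
\item If $u_j,u\in\Psi_k^*(\Omega)$ and $u_j\to u$ almost everywhere, then $\mu_k[u_j]\rightharpoonup\mu_k[u]$.
\item If $B_{2r}(x)\Subset\Omega$, then $\mu_k[u](B_r(x))\le C(N,k)\,r^{N-k}$.
\end{enumerate}
Every $u\in\Psi_k^*(\Omega)$ is locally an almost everywhere limit of smooth admissible functions, so \textup{(1)} and \textup{(2)} determine $\mu_k$.
\end{theorem}

The theorem gives a meaning to \eqref{eq:problem}. It also yields the following solvability criterion, of the type proved by Ko{\l}odziej \cite{Ko} for the complex Monge--Amp\`ere equation.

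\begin{corollary}\label{cor:dirichlet}
Let $1\le k<N$, let $B\subset\R^N$ be a ball, and let $\mu$ be a nonnegative Radon measure with compact support in $B$. The following are equivalent.
\begin{enumerate}
\item There is a bounded $u\in\Psi_k(B)$ with $\mu_k[u]=\mu$ and $u(x)\to0$ as $x\to\partial B$.
\item There is a bounded $v\in\Psi_k(B)$ with $\mu\le\mu_k[v]$.
\end{enumerate}
\end{corollary}

Our second theorem shows that in Theorem~\ref{thm:main} one cannot allow $\Haus^{N-k+1}(\{u=-\infty\})$ to be positive, even if it is finite.

\begin{theorem}\label{thm:sharp}
Let $2\le k<N$, write $x=(y,z)\in\R^{k-1}\times\R^{N-k+1}$, and let $\Omega=B_{1/(5N)}(0)$. Then
\begin{equation*}
 u(x)=\log|y|+2N|z|^2
\end{equation*}
belongs to $\Psi_k(\Omega)$, and there are $u_j\in C^\infty(\Omega)\cap\Psi_k(\Omega)$, converging to $u$ almost everywhere and in $L^1(\Omega)$, such that $H_k[u_j]\,dx$ does not converge weakly.
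\end{theorem}

\begin{remark}
For $k=1$, the class $\Psi_1^*$ consists of the admissible functions that are finite almost everywhere, and Theorem~\ref{thm:main} is the weak continuity theorem of \cite{DTW}. For $k\ge2$, Theorem~\ref{thm:sharp} shows that finiteness almost everywhere, or even integrability, is not enough. We do not claim that weak continuity fails at every $u\in\Psi_k\setminus\Psi_k^*$.
\end{remark}

Our starting point is the device by which Ma and Wang \cite[Lemma~2.1]{MW} prove their capacity estimate for Hessian measures. They integrate by parts $k$ times. Each step lowers the order of the operator by one, moves one more derivative onto the cutoff function, and produces a factor $|Du|$. For the curvature operator this factor becomes $|X|\le1$, so the resulting bounds do not depend on $u$ at all. Moreover, $\int\eta H_k\,dx$ is expressed through curvatures of order at most $k-1$, and these cannot concentrate on $\Haus^{N-k+1}$-null sets. This is the origin of the class $\Psi_k^*$.

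Two further ingredients are needed. The first is a smoothing operator that preserves admissibility without any strictness assumption, and which gives a H\"older stability estimate for Lipschitz graphs. The second is the Perron lifting in an annulus, which we take from \cite{Wa,DTW,DWZ} and combine with the gradient estimate of Korevaar \cite{Kor}. Apart from standard facts, the only result we use without proof is the classical existence theorem stated in Proposition~\ref{prop:existence}.

\section{The Mass Estimates}\label{sec:mass}

In this section we bound the curvature integrals of smooth admissible functions, and we show that $\int\eta H_k[u]\,dx$ changes little if $u$ is changed on a small set.

We use the following standard facts throughout. The set $\Cone_p$ is a closed convex cone which contains the positive semidefinite matrices, and adding a positive definite matrix to an element of $\Cone_p$ gives eigenvalues in $\Gamma_k$. If $\lambda\in\overline\Gamma_k$ and $(\lambda|i)$ is obtained by deleting $\lambda_i$, then $(\lambda|i)\in\overline\Gamma_{k-1}$; see \cite{CNS3,Wa}. Admissibility is a local property. For families that are locally bounded above, it is preserved by finite maxima, by upper semicontinuous regularizations of suprema, and by upper relaxed limits $\limsup_{j\to\infty,\,x'\to x}u_j(x')$; see \cite[Sections~4 and~6]{CIL}.

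\begin{proposition}\label{prop:mass}
Let $u,v\in C^2(\Omega)\cap\Psi_k(\Omega)$.
\begin{enumerate}
\item If $B_{2r}(x)\Subset\Omega$ and $0\le\ell\le k$, then
\begin{equation}\label{eq:mass}
 \int_{B_r(x)}H_\ell[u]\,dx\le C(N,k)\,r^{N-\ell}.
\end{equation}
\item Let $\eta\in C_c^\infty(\Omega)$, and let $G$ be a finite, possibly empty, union of balls $B_{r_i}(x_i)$ with $r_i\le1$ and $B_{2r_i}(x_i)\Subset\Omega$. If $u=v$ in a neighborhood of $\spt D\eta\setminus G$, then
\begin{equation}\label{eq:small-set}
 \left|\int\eta\,(H_k[u]-H_k[v])\,dx\right|
 \le C(N,k)\,\|\eta\|_{C^k}\sum_i r_i^{N-k+1}.
\end{equation}
\end{enumerate}
\end{proposition}

The repeated integration by parts is summarized in a classical null Lagrangian identity.

\begin{lemma}\label{lem:parts}
Let $X\in C^1(\Omega;\R^N)$, $\eta\in C_c^\infty(\Omega)$ and $1\le\ell\le N$. Then
\begin{equation}\label{eq:parts}
 \int\eta\,\sigma_\ell(DX)\,dx
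 =-\sum_{j=1}^\ell\frac1{j!}\int D^j\eta(X,\ldots,X)\,\sigma_{\ell-j}(DX)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
After multiplying $X$ by a cutoff equal to one near $\spt\eta$, we may assume $X\in C_c^1(\R^N;\R^N)$. For small $|t|$, the map $x\mapsto x+tX(x)$ is a diffeomorphism of $\R^N$, so
\begin{equation*}
 \int\eta(x+tX)\det(I+tDX)\,dx=\int\eta\,dx.
\end{equation*}
Since $\det(I+tDX)=\sum_it^i\sigma_i(DX)$, differentiating $\ell$ times at $t=0$ gives \eqref{eq:parts}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
Put $\rho_\ell=2r-\ell r/k$ and $a_\ell=\int_{B_{\rho_\ell}(x)}H_\ell[u]\,dx$, so that $a_0=Cr^N$. For $1\le\ell\le k$, choose $0\le\eta\in C_c^\infty(B_{\rho_{\ell-1}}(x))$ with $\eta=1$ on $B_{\rho_\ell}(x)$ and $|D^j\eta|\le Cr^{-j}$ for $j\le k$. Since $|X|\le1$ and $H_0,\ldots,H_k$ are nonnegative, \eqref{eq:parts} gives
\begin{equation*}
 a_\ell\le C\sum_{j=1}^\ell r^{-j}a_{\ell-j}.
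\end{equation*}
By induction $a_\ell\le Cr^{N-\ell}$, which proves (1).

For (2), apply \eqref{eq:parts} with $\ell=k$ to $u$ and to $v$. The integrands on the right vanish outside $\spt D\eta$ and agree on $\spt D\eta\setminus G$. Hence the left side of \eqref{eq:small-set} is at most
\begin{equation*}
 C\|\eta\|_{C^k}\sum_{\ell=0}^{k-1}\int_G(H_\ell[u]+H_\ell[v])\,dx.
\end{equation*}
Now use \eqref{eq:mass} on each ball, together with $r_i^{N-\ell}\le r_i^{N-k+1}$.
\end{proof}

We end the section with a consequence of the case $G=\emptyset$. Let $A=B_b\setminus\overline B_a$, where $0<a<b<R$ and all balls have the same center. We say that functions $\eta^-,\eta,\eta^+\in C_c^\infty(B_R)$ with values in $[0,1]$ are \emph{adapted to $A$} if
\begin{equation*}
 \spt\eta^-\subset B_a,\qquad \eta=1\text{ near }\overline B_a,\qquad
 \spt\eta\subset B_b,\qquad \eta^+=1\text{ near }\overline B_b.
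\end{equation*}
Then $\spt D\eta\subset A$, while $\spt\eta^-$ and $\spt D\eta^+$ do not meet $\overline A$.

\begin{corollary}\label{cor:sandwich}
Let $\eta^-,\eta,\eta^+$ be adapted to $A$, and let $u,w$ be $C^2$ and admissible in a neighborhood of $\spt\eta^+$. If $u=w$ near $\spt\eta^-\cup\spt D\eta^+$, then
\begin{equation}\label{eq:sandwich}
 \int\eta^-H_k[u]\,dx\le\int\eta\,H_k[w]\,dx\le\int\eta^+H_k[u]\,dx.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:small-set} with $G=\emptyset$, the two outer integrals do not change when $u$ is replaced by $w$. It remains to note that $\eta^-\le\eta\le\eta^+$ and $H_k[w]\ge0$.
\end{proof}

\section{Regularization of Admissible Functions}\label{sec:regular}

In this section we construct smooth admissible approximations and prove a stability estimate for Lipschitz functions. At the end we derive a Hartogs type lemma and a compactness property.

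Fix a nonnegative radial mollifier $\rho\in C_c^\infty(B_1)$ with integral one, and let $\rho_\delta=\delta^{-N}\rho(\cdot/\delta)$. For $u\in\Psi_k(\Omega)$ with $|u|\le M_0$, put
\begin{equation*}
 u^\delta(x)=\sup_{y\in\Omega}\Bigl(u(y)-\frac{|x-y|^2}{2\delta}\Bigr),
 \qquad
 R_\delta u=\frac\delta4\log\bigl(\rho_\delta*e^{4u^\delta/\delta}\bigr).
\end{equation*}
We always consider these functions on a set $\Omega'\Subset\Omega$, with $\delta$ small in terms of $M_0$ and $\Omega'$. The supremum is then attained within distance $2\sqrt{M_0\delta}$ of $x$. Consequently $R_\delta u$ is smooth, $R_\delta u(x)$ depends only on the values of $u$ in $B_{C\sqrt\delta}(x)$, and
\begin{equation}\label{eq:R-bounds}
 u(x)-\frac\delta2\le R_\delta u(x)\le\sup_{B_{C\sqrt\delta}(x)}u.
\end{equation}
In particular, $R_\delta u\to u$ pointwise. We write
\begin{equation*}
 \mu^\delta[u](\eta)=\int\eta\,H_k[R_\delta u]\,dx.
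\end{equation*}

\begin{proposition}\label{prop:regular}
Let $u,v\in\Psi_k(\Omega)$ with $|u|,|v|\le M_0$.
\begin{enumerate}
\item For fixed $x_0$ and small $\delta$, the function $R_\delta u$ is admissible and $R_\delta u+\delta^2|x-x_0|^2$ is strictly admissible in $\Omega'$. If $u\in C^2(\Omega)$, then $R_\delta u\to u$ in $C^2_{\rm loc}(\Omega)$.
\item Let $\eta\in C_c^\infty(\Omega)$, and suppose that $u$ and $v$ are $L$-Lipschitz on an open set $U$ with $\spt D\eta\subset U\Subset\Omega$. Then $\mu^0[u](\eta)=\lim_{\delta\to0}\mu^\delta[u](\eta)$ exists, and
\begin{equation}\label{eq:holder}
 |\mu^0[u](\eta)-\mu^0[v](\eta)|\le C\|u-v\|_{L^\infty(U)}^{1/2},
\end{equation}
where $C$ depends only on $N,k,L,M_0,\eta,U,\Omega$.
\end{enumerate}
\end{proposition}

The proof uses a stronger form of admissibility that has a hidden convex structure. For $K>0$, let $\A_K$ be the class of functions $v$ such that $v+K|x|^2/2$ is locally convex and, at almost every point,
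\begin{equation}\label{eq:AK}
 D^2v+K(Dv-q)^{\otimes2}\in\Cone_q\qquad\text{for every }q\in\R^N.
\end{equation}
The classes $\A_K$ increase with $K$. Taking $q=Dv$ shows that the smooth members of $\A_K$ are admissible. In the next lemma we rotate the test directions in a sup-convolution, an idea that goes back to Caffarelli \cite{Ca}.

\begin{lemma}\label{lem:supconv}
If $u\in\Psi_k(\Omega)$ is bounded, then $u^\delta\in\A_{4/\delta}$ in $\Omega'$.
\end{lemma}

\begin{proof}
The function $u^\delta+|x|^2/(2\delta)$ is convex. Let $x$ be a point where $u^\delta$ is twice differentiable, and put $p=Du^\delta(x)$ and $M=D^2u^\delta(x)$. The supremum defining $u^\delta(x)$ is attained at $y=x+\delta p$. For every matrix $S$ and small $\xi$,
\begin{equation*}
\begin{aligned}
 u(y+\xi)&\le u^\delta(x+S\xi)+\frac{|x+S\xi-y-\xi|^2}{2\delta}\\
 &=u(y)+p\cdot\xi+\frac12\,M S\xi\cdot S\xi+\frac{|(S-I)\xi|^2}{2\delta}+o(|\xi|^2).
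\end{aligned}
\end{equation*}
Since $u$ is admissible and $\Cone_p$ is closed,
\begin{equation}\label{eq:S}
 S^TMS+\delta^{-1}(S-I)^T(S-I)\in\Cone_p.
\end{equation}

Fix $q\in\R^N$, and let $\nu_p=(p,-1)/W_p$ and $\nu_q=(q,-1)/W_q$. The reflection of $\R^{N+1}$ in the hyperplane $(\nu_p+\nu_q)^\perp$ maps $\nu_q^\perp$ isometrically onto $\nu_p^\perp$. It sends $(\xi,q\cdot\xi)$ to $(J\xi,p\cdot J\xi)$, where
\begin{equation*}
 J\xi=\xi+((q-p)\cdot\xi)\,\omega,\qquad
 \omega=\frac{2\,(p/W_p+q/W_q)}{W_p\,|\nu_p+\nu_q|^2}.
\end{equation*}
The last component of $\nu_p+\nu_q$ has modulus at least $1/W_p$, so $|\omega|\le2/(W_p|\nu_p+\nu_q|)\le2$. The isometry property says that $J^Tg_pJ=g_q$, and hence $J^T\Cone_pJ=\Cone_q$. Take $S=J^{-1}$ in \eqref{eq:S}, and multiply by $J^T$ on the left and by $J$ on the right. This gives
\begin{equation*}
 M+\delta^{-1}|\omega|^2(p-q)^{\otimes2}\in\Cone_q,
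\end{equation*}
and \eqref{eq:AK} follows with $K=4/\delta$.
\end{proof}

\begin{lemma}\label{lem:logconvex}
If $v\in\A_K$, then $K^{-1}\log(\rho_\delta*e^{Kv})\in\A_K$. If $v_0,v_1\in\A_K$ are smooth and $0\le\tau\le1$, then
\begin{equation}\label{eq:path}
 v_\tau=K^{-1}\log\bigl((1-\tau)e^{Kv_0}+\tau e^{Kv_1}\bigr)\in\A_K.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar v=K^{-1}\log(\rho_\delta*e^{Kv})$. For fixed $x$, let $\langle\cdot\rangle$ denote the average with respect to the probability measure $\rho_\delta(x-y)e^{Kv(y)-K\bar v(x)}\,dy$. The distributional Hessian of $v$ is the sum of its pointwise Hessian $D^2v$ and a positive semidefinite singular measure. Differentiating $e^{K\bar v}=\rho_\delta*e^{Kv}$ once gives $D\bar v=\langle Dv\rangle$. Differentiating again, we obtain for every $q$
\begin{equation}\label{eq:average}
 D^2\bar v+K(D\bar v-q)^{\otimes2}=\bigl\langle D^2v+K(Dv-q)^{\otimes2}\bigr\rangle+P,
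\end{equation}
where $P\ge0$ comes from the singular part. Since $\Cone_q$ is closed and convex, $\bar v$ satisfies \eqref{eq:AK}. The choice $q=D\bar v$ gives $D^2\bar v\ge\langle D^2v\rangle\ge-KI$. The proof of \eqref{eq:path} is the same, with an average of two terms.
\end{proof}

For smooth $v$, let $\Lin_v\eta=\frac d{ds}H_k[v+s\eta]\big|_{s=0}$. Let $T=\sum_{j=0}^{k-1}(-1)^j\sigma_{k-1-j}(DX)(DX)^j$ be the Newton tensor of $DX$. Since $T$ is divergence free (see \cite{Re}),
\begin{equation*}
 \Lin_v\eta=\dv\bigl(W_{Dv}^{-1}\,T g_{Dv}^{-1}D\eta\bigr).
\end{equation*}
The matrix $Tg_{Dv}^{-1}$ is symmetric, so $\Lin_v$ is formally self-adjoint. The next lemma gains a square root over the bound that follows from semiconvexity alone.

\begin{lemma}\label{lem:linearized}
Let $K\ge1$ and let $v\in\A_K$ be smooth. At every point where $|Dv|\le L$,
\begin{equation}\label{eq:linearized}
 |\Lin_v\eta|\le C(N,k,L)\sqrt K\,(H_k[v]+H_{k-1}[v])\,(|D\eta|+|D^2\eta|).
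\end{equation}
\end{lemma}

\begin{proof}
Write $\lambda_I=\prod_{i\in I}\lambda_i$. We first show that
\begin{equation}\label{eq:products}
 |\lambda_I|\le N^m\sigma_m(\lambda)\qquad\text{if }\lambda\in\overline\Gamma_k\text{ and }|I|=m\le k-1.
\end{equation}
For $m\ge1$, each number $\lambda_i\sigma_{m-1}(\lambda|i)=\sigma_m(\lambda)-\sigma_m(\lambda|i)$ is at most $\sigma_m(\lambda)$, and the sum of these numbers is $m\sigma_m(\lambda)\ge0$. Hence $|\lambda_i|\sigma_{m-1}(\lambda|i)\le N\sigma_m(\lambda)$. Now \eqref{eq:products} follows by induction on $m$, applied to $(\lambda|i)\in\overline\Gamma_{k-1}$.

Put $p=Dv$, $M=D^2v$ and $E=H_k[v]+KH_{k-1}[v]$. Since $M\ge-KI$, we have $\kappa_i\ge-K$. By \eqref{eq:products}, every negative product $\kappa_I$ with $|I|=k$ is at least $-CKH_{k-1}$. All the products with $|I|=k$ add up to $H_k$, so $|\kappa_I|\le CE$. The matrix $W_p^{-1}g_p^{-1/2}Mg_p^{-1/2}$ is symmetric with eigenvalues $\kappa_i$. By the Cauchy--Binet formula, it follows that
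\begin{equation}\label{eq:minors}
 |\text{minors of $M$ of order }k-1|\le CH_{k-1},\qquad
 |\text{minors of $M$ of order }k|\le CE.
\end{equation}

We have $H_k[v]=W_p^{-k}F(p,M)$, where $F(p,M)=\sigma_k(g_p^{-1}M)$ is a linear combination of the minors of $M$ of order $k$ with coefficients smooth in $p$. Thus $|D_MF|\le CH_{k-1}$ by \eqref{eq:minors}, and it remains to estimate $D_pF$. For a unit vector $\xi$, let
\begin{equation*}
 f(s)=F(p+s\xi,\,M+Ks^2\xi^{\otimes2}).
\end{equation*}
By \eqref{eq:AK}, $f\ge0$. A minor of order $k$ of $M+Ks^2\xi^{\otimes2}$ equals the corresponding minor of $M$ plus $Ks^2$ times a bounded combination of minors of $M$ of order $k-1$. Hence $|f''|\le CE$ on $[-1,1]$. For $0<s\le1$, the inequalities $f(\pm s)\ge0$ then give $|f'(0)|\le f(0)/s+CEs$. Since $f(0)\le CH_k$, the choice $s=K^{-1/2}$ yields
\begin{equation*}
 |D_pF\cdot\xi|=|f'(0)|\le C\sqrt K\,(H_k+H_{k-1}).\qedhere
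\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
By Lemmas~\ref{lem:supconv} and~\ref{lem:logconvex}, $R_\delta u\in\A_{4/\delta}$, so $R_\delta u$ is admissible. Let $q=DR_\delta u+2\delta^2(x-x_0)$. For small $\delta$, we have
\begin{equation*}
 \frac4\delta(DR_\delta u-q)^{\otimes2}\le16\delta^3|x-x_0|^2I<2\delta^2I.
\end{equation*}
So \eqref{eq:AK} shows that $R_\delta u+\delta^2|x-x_0|^2$ is strictly admissible. If $u\in C^2$, then $Du^\delta(x)=Du(y)$ with $x=y-\delta Du(y)$, so $u^\delta\to u$ in $C^2_{\rm loc}$. Take $v=u^\delta$ and $q=D\bar v$ in \eqref{eq:average}. Then $P=0$ and the quadratic term is $O(K\delta^2)=O(\delta)$, so $R_\delta u\to u$ in $C^2_{\rm loc}$. This proves (1).

For (2), fix an open set $U'$ with $\spt D\eta\subset U'\Subset U$. For $\delta\le\delta_0$ and $x$ near $\overline{U'}$, the supremum defining $u^\delta(x)$ is attained at a point $y\in U$, and therefore $|x-y|\le2L\delta$. It follows that
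\begin{equation*}
 |DR_\delta u|\le2L,\qquad|R_\delta u-u|\le C\delta\qquad\text{in }U',
\end{equation*}
and likewise for $v$.

Suppose that $\|u-v\|_{L^\infty(U)}\le\delta\le\delta_0$ and $\delta/2\le\delta'\le\delta$. Put $K=8/\delta$, $v_0=R_\delta u$ and $v_1=R_{\delta'}v$. Then $v_0,v_1\in\A_K$, and $K|v_1-v_0|\le C$ in $U'$. The path \eqref{eq:path} therefore satisfies
\begin{equation*}
 |Dv_\tau|\le2L,\qquad|\partial_\tau v_\tau|\le\frac{e^{K|v_1-v_0|}-1}K\le\frac CK\qquad\text{in }U'.
\end{equation*}
By self-adjointness, \eqref{eq:linearized} and \eqref{eq:mass},
\begin{equation*}
 \left|\frac d{d\tau}\int\eta\,H_k[v_\tau]\,dx\right|
 =\left|\int\partial_\tau v_\tau\,\Lin_{v_\tau}\eta\,dx\right|
 \le\frac C{\sqrt K}\int_{\spt D\eta}(H_k[v_\tau]+H_{k-1}[v_\tau])\,dx\le C\sqrt\delta.
\end{equation*}
Hence
\begin{equation}\label{eq:dyadic}
 |\mu^\delta[u](\eta)-\mu^{\delta'}[v](\eta)|\le C\sqrt\delta.
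\end{equation}
Taking $v=u$ and summing over dyadic scales, we see that $\mu^0[u](\eta)$ exists and differs from $\mu^\delta[u](\eta)$ by at most $C\sqrt\delta$. Together with \eqref{eq:dyadic} for $\delta'=\delta$, this gives \eqref{eq:holder} when $\|u-v\|_{L^\infty(U)}\le\delta_0$. In the remaining case \eqref{eq:holder} follows from \eqref{eq:mass}.
\end{proof}

The next lemma is an Alexandrov--Bakelman--Pucci type estimate obtained by sliding spheres; compare \cite{Sa}.

\begin{lemma}\label{lem:density}
Let $u\in\Psi_k(\Omega)$, $u(x_0)>-\infty$ and $B_{2r}(x_0)\Subset\Omega$. Then
\begin{equation*}
 |\{u\ge u(x_0)-r\}\cap B_{2r}(x_0)|\ge|B_r|.
\end{equation*}
\end{lemma}

\begin{proof}
Suppose first that $u$ is smooth. For $y\in B_r(x_0)$, the function $u(x)+\sqrt{r^2-|x-y|^2}$ attains its maximum over $\overline B_r(y)$ at an interior point $x$. At this point, $u(x)\ge u(x_0)-r$, $y=x-rX(x)$, and $\kappa_i\le1/r$ for all $i$. Since $H_1\ge0$,
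\begin{equation*}
 0\le\det(I-rDX)=\prod_i(1-r\kappa_i)\le(1-rH_1/N)^N\le1
\end{equation*}
at all such points. The area formula gives the result. In general, apply this to $R_\delta\max\{u,-m\}$ with $-m<u(x_0)-r$. Then let $\delta\to0$, using pointwise convergence and Fatou's lemma.
\end{proof}

\begin{corollary}\label{cor:hartogs}
Let $u,u_j\in\Psi_k(\Omega)$ and $\phi\in C(\Omega)$.
\begin{enumerate}
\item If $u\le\phi$ almost everywhere, then $u\le\phi$ everywhere.
\item If $u_j\to u$ almost everywhere, $u\le\phi$ on a compact set $F\subset\Omega$, and $\varepsilon>0$, then $u_j\le\phi+\varepsilon$ on $F$ for large $j$.
\item If $\{u_j\}$ is uniformly bounded, then a subsequence converges almost everywhere to a bounded function in $\Psi_k(\Omega)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $u_j\to u_0$ almost everywhere, $x_j\to x\in\Omega$ and $t<\limsup u_j(x_j)$. By Lemma~\ref{lem:density} and Fatou's lemma,
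\begin{equation}\label{eq:density-limit}
 |\{u_0\ge t-r\}\cap B_{3r}(x)|\ge|B_r|\qquad\text{for all small }r.
\end{equation}
Thus $\limsup u_j(x_j)\le\psi(x)$ whenever $\psi$ is upper semicontinuous and $u_0\le\psi$ almost everywhere. The choice $u_j=u$, $\psi=\phi$ gives (1), and the choice $\psi=u$ gives (2).

For (3), let $v$ be smooth and admissible with $|v|\le M_0$, and let $0\le\eta\in C_c^\infty$. Integrating by parts in $\int\eta\,(v+M_0)H_1[v]\,dx\ge0$, we obtain
\begin{equation*}
 \int\eta\,(|Dv|-1)\,dx\le\int\eta\,X\cdot Dv\,dx\le2M_0\int|D\eta|\,dx.
\end{equation*}
Applied to $v=R_\delta u_j$, this shows that $\{u_j\}$ is bounded in $BV_{\rm loc}$. So a subsequence converges almost everywhere to some $u_0$. The upper relaxed limit of this subsequence is admissible and is at least $u_0$ almost everywhere. By \eqref{eq:density-limit}, it is at most $u_0$ at every point of approximate continuity of $u_0$.
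\end{proof}

\section{Curvature Measures of Bounded Functions}\label{sec:bounded}

In this section we prove Theorem~\ref{thm:main} for locally uniformly bounded sequences.

\begin{proposition}\label{prop:bounded}
If $u\in\Psi_k(\Omega)$ is locally bounded, then the measures $H_k[R_\delta u]\,dx$ converge weakly, as $\delta\to0$, to a Radon measure $\mu_k[u]$. If $u_j\in\Psi_k(\Omega)$ are locally uniformly bounded and $u_j\to u$ almost everywhere, then $\mu_k[u_j]\rightharpoonup\mu_k[u]$.
\end{proposition}

We first recall the classical solvability of the Dirichlet problem in a ball. For $k\ge2$ it is due to Ivochkina \cite{Iv} and to Ivochkina, Lin and Trudinger \cite{ILT}. For $k=1$, see \cite[Chapter~16]{GT}.

\begin{proposition}\label{prop:existence}
Let $1\le k<N$, let $B$ be a ball of radius $r$, and let $v\in C^\infty(\overline B)$ be strictly admissible in $\overline B$. Suppose that $f\in C^\infty(\overline B)$ satisfies $0<f<H_k[v]$ in $\overline B$ and $f<\binom{N-1}kr^{-k}$ on $\partial B$. Then there is a strictly admissible $w\in C^\infty(B)\cap C(\overline B)$ with
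\begin{equation*}
 H_k[w]=f\quad\text{in }B,\qquad w=v\quad\text{on }\partial B.
\end{equation*}
\end{proposition}

By the classical maximum principle, this solution satisfies $v\le w\le\max_{\partial B}v$.

The following estimate is due to Korevaar \cite{Kor}. We include the proof, because it is essential here that the bound depends neither on $\inf w$ nor on a lower bound for $H_k[w]$.

\begin{lemma}\label{lem:korevaar}
Let $w\in C^3(\overline B_r(x_0))$ be strictly admissible, with $H_k[w]$ equal to a constant in $(0,r^{-k}]$. If $w\le0$ and $w(x_0)\ge-mr$ with $m\ge1$, then $|Dw(x_0)|\le\exp(C(N,k)m^2)$.
\end{lemma}

\begin{proof}
By scaling, take $x_0=0$ and $r=1$. We compute on the graph of $w$, in an orthonormal frame of principal directions. Let $n$ be the upward unit normal, $e=e_{N+1}$, and $\theta=\langle n,e\rangle=1/W_{Dw}$. Let $e^\top$ be the tangential part of $e$, with components $e^\top_i$, and put $T^{ii}=\sigma_{k-1}(\kappa|i)>0$. Since $\sigma_k(\kappa)$ is constant, the Codazzi equations give
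\begin{equation*}
 \theta_i=-\kappa_ie^\top_i,\qquad\sum_iT^{ii}\theta_{ii}=-\theta\sum_iT^{ii}\kappa_i^2\le0.
\end{equation*}
Let $\phi=1-|x|^2+w/(2m)$ and $\zeta=e^{\Lambda\phi}-1$. Then $\phi(0)\ge1/2$, and $\phi\le0$ on $|x|=1$. So $\zeta/\theta$ has a positive maximum $\beta$ at an interior point. At this point
\begin{equation}\label{eq:kor-max}
 \Lambda e^{\Lambda\phi}\phi_i=-\beta\kappa_ie^\top_i,\qquad
 \sum_iT^{ii}(\Lambda\phi_i^2+\phi_{ii})\le0.
\end{equation}
We have $\sum_iT^{ii}=(N-k+1)\sigma_{k-1}$ and $\sum_iT^{ii}\kappa_i=k\sigma_k$. Since $\sigma_k\le1$, Maclaurin's inequality gives $\sigma_k\le C\sigma_{k-1}$. Hence
\begin{equation*}
 \sum_iT^{ii}\phi_{ii}\ge-2\sum_iT^{ii}-3k\sigma_k\ge-C\sigma_{k-1}.
\end{equation*}

Suppose that $\theta\le1/(16m)$ at the maximum point. Then
\begin{equation*}
 \sum_i\phi_ie^\top_i=\frac{1-\theta^2}{2m}+2\theta\langle(x,0),n\rangle\ge\frac1{4m},
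\end{equation*}
so $\phi_ie^\top_i\ge1/(4mN)$ for some $i$. For this $i$ we have $|\phi_i|\ge1/(4mN)$, and $\kappa_i<0$ by \eqref{eq:kor-max}. Therefore $T^{ii}=\sigma_{k-1}-\kappa_i\sigma_{k-2}(\kappa|i)\ge\sigma_{k-1}$, where $\sigma_{-1}=0$. This contradicts \eqref{eq:kor-max} if $\Lambda=Cm^2$ with $C$ large. For this $\Lambda$ we conclude that $\beta\le16me^\Lambda$, and evaluating $\zeta/\theta$ at the origin proves the lemma.
\end{proof}

Let $A\Subset B_R$ be a concentric open annulus, and let $u\in\Psi_k(B_R)$ be bounded and nonpositive. We call $v\in\Psi_k(B_R)$ a \emph{competitor} if $v\le0$ in $B_R$ and $v\le u$ in $B_R\setminus\overline A$. Since $B_R\setminus\overline A$ is open, the upper semicontinuous regularization of the supremum of all competitors is again a competitor. We call it the \emph{lift of $u$ in $A$}. The lift $w$ satisfies $u\le w\le0$, and $w=u$ outside $\overline A$.

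\begin{lemma}\label{lem:lift}
Let $w$ be the lift of $u$ in $A$, let $B_{2r}(x_0)\Subset A$, and let $m>0$. Then $\max\{w,-m\}$ is Lipschitz in $B_{r/2}(x_0)$, with a constant that depends only on $N,k,m,r$.
\end{lemma}

\begin{proof}
Let $B=B_r(x_0)$ and $v_\delta=R_\delta w+\delta^2|x-x_0|^2+\delta$. For small $\delta$, this function is strictly admissible in $B_{2r}(x_0)$. By \eqref{eq:R-bounds}, $v_\delta\ge w$ and the upper relaxed limit of $v_\delta$ is $w$. By Proposition~\ref{prop:existence}, for a sufficiently small constant $\varepsilon_\delta>0$ there is a solution of
\begin{equation*}
 H_k[w_\delta]=\varepsilon_\delta\quad\text{in }B,\qquad w_\delta=v_\delta\quad\text{on }\partial B,
\end{equation*}
and $v_\delta\le w_\delta\le\delta+\delta^2r^2$. Extend $w_\delta$ by $v_\delta$ to $B_{2r}(x_0)$. The extension is admissible, because a test function touching it from above at a point of $\partial B$ also touches $v_\delta$.

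The upper relaxed limit of $w_\delta$ is admissible and nonpositive, and it equals $w$ outside $\overline B$. Extended by $w$ to $B_R$, it is a competitor, so it is at most $w$. Since also $w_\delta\ge w$, we conclude that $w_\delta\to w$ pointwise in $B$.

Apply Lemma~\ref{lem:korevaar} to $w_\delta-1$ in the balls $B_{r/4}(x)$ with $x\in B_{r/2}(x_0)$. It gives $|Dw_\delta(x)|\le C(N,k,m,r)$ whenever $w_\delta(x)\ge-m$. So the functions $\max\{w_\delta,-m\}$ are uniformly Lipschitz in $B_{r/2}(x_0)$, and we let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
The main point is the following claim. Let $u_j,u_j'$ be smooth and admissible near $\overline B_R$, with values in $[-M_0,0]$. Suppose that both sequences converge almost everywhere to an admissible function $u$, and that
\begin{equation*}
 H_k[u_j]\,dx\rightharpoonup\lambda,\qquad H_k[u_j']\,dx\rightharpoonup\lambda'\qquad\text{in }B_R.
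\end{equation*}
We claim that
\begin{equation}\label{eq:claim}
 \lambda(B_R)\le\lambda'(B_R).
\end{equation}

Take the center to be the origin, and fix $\eta^-\in C_c^\infty(B_R)$ with values in $[0,1]$. Choose $c,\sigma>0$ with $\spt\eta^-\subset B_{c-3\sigma}$ and $c+3\sigma<R$, and put
\begin{equation*}
 A_s=\{x:\bigl||x|-c\bigr|<s\},\qquad U=A_\sigma.
\end{equation*}
Choose $\eta$ and $\eta^+$ so that $\eta^-,\eta,\eta^+$ are adapted to $A_s$ for all $s\in[\sigma,3\sigma]$.

Given an integer $n\ge1$, fix $2\sigma<s_0<\cdots<s_n<3\sigma$. Let $w_j^i$ be the lift in $A_{s_i}$ of $u_j$ if $i$ is even, and of $u_j'$ if $i$ is odd. By Lemma~\ref{lem:lift} with $m=M_0$, all these functions are $L$-Lipschitz on $U$, with $L$ independent of $i,j,n$. By the same lemma, after passing to a subsequence, $w_j^i\to w^i$ locally uniformly in $A_{s_i}$ for each $i$. Corollary~\ref{cor:hartogs}(1) gives $u\le w^i$ in $A_{s_i}$.

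We show that $w^i\le w^{i+1}$ in $A_{s_i}$. Let $s_i<s<s'<s_{i+1}$, $F=\overline A_{s'}\setminus A_s$ and $\varepsilon>0$. On $F$, the function $w_j^i$ equals $u_j$ or $u_j'$. By Corollary~\ref{cor:hartogs}(2), for large $j$,
\begin{equation*}
 w_j^i\le w^{i+1}+\varepsilon\le w_j^{i+1}+2\varepsilon\quad\text{on }F.
\end{equation*}
Consider the function equal to $\max\{w_j^i-2\varepsilon,w_j^{i+1}\}$ in $A_{s'}$ and to $w_j^{i+1}$ elsewhere. It coincides with $w_j^{i+1}$ outside $\overline A_s$, so it is admissible and is a competitor for the lift $w_j^{i+1}$. Thus $w_j^i-2\varepsilon\le w_j^{i+1}$ in $A_{s'}$, and the assertion follows.

Since $-M_0\le w^0\le\cdots\le w^n\le0$ in $U$, there is an index $i$ with $\int_U(w^{i+1}-w^i)\,dx\le M_0|U|/n$. The uniform Lipschitz bound then gives
\begin{equation*}
 \|w^{i+1}-w^i\|_{L^\infty(U)}\le\varepsilon_n,\qquad\text{where }\varepsilon_n\to0\text{ as }n\to\infty.
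\end{equation*}
Of the two functions $w_j^i$ and $w_j^{i+1}$, let $w_j$ be the lift of $u_j$ and $w_j'$ the lift of $u_j'$. Apply \eqref{eq:sandwich} to the pairs $R_\delta u_j,R_\delta w_j$ and $R_\delta u_j',R_\delta w_j'$, and let $\delta\to0$. By Proposition~\ref{prop:regular},
\begin{equation*}
\begin{aligned}
 \int\eta^-H_k[u_j]\,dx\le\mu^0[w_j](\eta)
 &\le\mu^0[w_j'](\eta)+C\|w_j-w_j'\|_{L^\infty(U)}^{1/2}\\
 &\le\int\eta^+H_k[u_j']\,dx+C\|w_j-w_j'\|_{L^\infty(U)}^{1/2},
\end{aligned}
\end{equation*}
with $C$ independent of $j$ and $n$. Letting $j\to\infty$ and then $n\to\infty$, we get $\int\eta^-d\lambda\le\lambda'(B_R)$. Since $\eta^-$ is arbitrary, \eqref{eq:claim} follows.

By symmetry, and because the claim applies to every smaller ball, $\lambda$ and $\lambda'$ agree on all balls. Their convolutions with radial mollifiers therefore agree, and so $\lambda=\lambda'$. By \eqref{eq:mass}, the measures $H_k[u_j]\,dx$ always have weakly convergent subsequences. After subtracting constants, we conclude that $H_k[u_j]\,dx$ converges weakly for every locally uniformly bounded sequence of smooth admissible functions tending to $u$ almost everywhere, and that the limit $\mu_k[u]$ depends only on $u$. This applies in particular to $R_\delta u$.

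Finally, let $u_j$ be as in the proposition, and let $\eta\in C_c(\Omega)$. Choose $\delta_j\to0$ so that $R_{\delta_j}u_j-u_j$ has $L^1$ norm at most $2^{-j}$ on a fixed neighborhood of $\spt\eta$, and
\begin{equation*}
 \Bigl|\mu^{\delta_j}[u_j](\eta)-\int\eta\,d\mu_k[u_j]\Bigr|\le2^{-j}.
\end{equation*}
Then $R_{\delta_j}u_j\to u$ almost everywhere on this neighborhood, and hence $\int\eta\,d\mu_k[u_j]\to\int\eta\,d\mu_k[u]$.
\end{proof}

\begin{remark}\label{rem:inherit}
Since $R_\delta$ is local, $\mu_k$ is compatible with restriction to open subsets. By Proposition~\ref{prop:regular}(1), $\mu_k[u]=H_k[u]\,dx$ for $u\in C^2$. Letting $\delta\to0$, we also see that \eqref{eq:mass} with $\ell=k$, \eqref{eq:small-set} and \eqref{eq:sandwich} hold for locally bounded admissible functions, with $\mu_k$ in place of $H_k\,dx$.
\end{remark}

\section{Curvature Measures of Unbounded Functions}\label{sec:unbounded}

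We now remove the lower bound. After lifting, the region of the annulus where the approximating functions are very negative lies near a compact subset of $\{u=-\infty\}$. Its contribution is then controlled by \eqref{eq:small-set}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u\in\Psi_k^*(\Omega)$, and put $\lambda_m=\mu_k[\max\{u,-m\}]$ for integers $m\ge1$. By \eqref{eq:mass}, a subsequence of $\{\lambda_m\}$ converges weakly to a measure $\lambda'$. We show that
\begin{equation}\label{eq:unbounded-claim}
 \mu_k[u_j]\rightharpoonup\lambda'
\end{equation}
for every sequence of locally bounded $u_j\in\Psi_k(\Omega)$ converging to $u$ almost everywhere. No uniform lower bound is assumed. By \eqref{eq:mass}, we may suppose that $\mu_k[u_j]\rightharpoonup\lambda$, and it suffices to prove $\lambda(B_R)=\lambda'(B_R)$ for every ball $B_R\Subset\Omega$.

By Corollary~\ref{cor:hartogs}(2), the $u_j$ are locally uniformly bounded above. Subtracting an integer, which only shifts the index $m$, we may assume that $u,u_j\le0$ in $B_R$. Given $\eta^-\in C_c^\infty(B_R)$ with values in $[0,1]$, choose an annulus $A\Subset B_R$ and functions $\eta,\eta^+$ such that $\eta^-,\eta,\eta^+$ are adapted to $A$. Let $w_j$ be the lift of $u_j$ in $A$. By Lemma~\ref{lem:lift}, each $w_j$ is continuous in $A$, and along a subsequence
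\begin{equation*}
 \max\{w_j,-m\}\to w^{(m)}\quad\text{locally uniformly in }A,\text{ for every }m.
\end{equation*}
The open sets $O_m=\{w^{(m)}>-m\}$ increase with $m$. By Corollary~\ref{cor:hartogs}(1), $u\le w^{(m)}$ in $A$. Hence the compact set
\begin{equation*}
 Z=\spt D\eta\setminus\bigcup_mO_m
\end{equation*}
is contained in $\{u=-\infty\}$, and so $\Haus^{N-k+1}(Z)=0$.

Given $\varepsilon>0$, cover $Z$ by a finite union $G$ of open balls $B_{r_i}(x_i)$ with $r_i\le1$, $B_{2r_i}(x_i)\Subset B_R$ and $\sum_ir_i^{N-k+1}<\varepsilon$. The compact set $\spt D\eta\setminus G$ lies in $O_m$ for all $m\ge m_0$. For each such $m$ and all large $j$, it follows that $w_j=\max\{w_j,-m\}$ in a neighborhood of $\spt D\eta\setminus G$. By \eqref{eq:small-set} and Remark~\ref{rem:inherit},
\begin{equation}\label{eq:deep}
 \left|\int\eta\,d\mu_k[w_j]-\int\eta\,d\mu_k[\max\{w_j,-m\}]\right|\le C\varepsilon,
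\end{equation}
where $C$ depends only on $N,k,\eta$.

Outside $\overline A$ we have $w_j=u_j$ and $\max\{w_j,-m\}=\max\{u_j,-m\}$. Applying \eqref{eq:sandwich} to both pairs and using \eqref{eq:deep}, we obtain
\begin{equation*}
\begin{aligned}
 \int\eta^-d\mu_k[u_j]&\le\int\eta^+d\mu_k[\max\{u_j,-m\}]+C\varepsilon,\\
 \int\eta^-d\mu_k[\max\{u_j,-m\}]&\le\int\eta^+d\mu_k[u_j]+C\varepsilon.
\end{aligned}
\end{equation*}
By Proposition~\ref{prop:bounded}, $\mu_k[\max\{u_j,-m\}]\rightharpoonup\lambda_m$ as $j\to\infty$. Let $j\to\infty$, then $m\to\infty$ along the chosen subsequence, and then $\varepsilon\to0$. This gives
\begin{equation*}
 \int\eta^-d\lambda\le\lambda'(B_R),\qquad\int\eta^-d\lambda'\le\lambda(B_R).
\end{equation*}
Since $\eta^-$ is arbitrary, $\lambda(B_R)=\lambda'(B_R)$, and \eqref{eq:unbounded-claim} is proved.

In particular, the whole sequence $\lambda_m$ converges, and we define
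\begin{equation*}
 \mu_k[u]=\lim_{m\to\infty}\mu_k[\max\{u,-m\}].
\end{equation*}
For locally bounded $u$ this agrees with the earlier definition. Compatibility with restriction, (1) and (3) follow from Remark~\ref{rem:inherit}.

To prove (2), let $u_j\in\Psi_k^*(\Omega)$ converge to $u$ almost everywhere, and fix $\eta\in C_c(\Omega)$. Choose $m_j\ge j$ so that the integrals of $\eta$ against $\mu_k[u_j]$ and $\mu_k[\max\{u_j,-m_j\}]$ differ by at most $1/j$. Since $\max\{u_j,-m_j\}\to u$ almost everywhere, (2) follows from \eqref{eq:unbounded-claim}. Finally, if $\delta_m\to0$ fast enough, the smooth admissible functions $R_{\delta_m}\max\{u,-m\}$ converge to $u$ almost everywhere on any given $\Omega'\Subset\Omega$.
\end{proof}

We turn to the counterexample. The graph of $u$ has a narrow valley of infinite depth, as Scherk's surface does after an even reflection across one of its asymptotic planes. Any convex floor can be inserted at the bottom of this valley, and the curvature of the floor survives in the limit.

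\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We first check that $u$ is admissible in $\Omega_0=B_{1/(4N)}(0)$. There is nothing to check where $y=0$. Let $s=|y|>0$, $e=(y/s,0)$ and $p'=(0,4Nz)$. Then $p=Du=e/s+p'$, $|p'|\le1$ and $s^{-2}\ge4N$. The Hessian of $u$ has the eigenvalue $-s^{-2}$ in the direction $e$, and its other eigenvalues are $s^{-2}$ or $4N$. Therefore
\begin{equation*}
 D^2u\ge4NI-2s^{-2}e^{\otimes2}=4NI-2(p-p')^{\otimes2}\ge4(N-1)I-4p^{\otimes2}.
\end{equation*}
Relative to $g_p$, the last matrix has the eigenvalue $4(N-1)$ with multiplicity $N-1$, and its remaining eigenvalue is at least $-4$. Since $(N-1,\ldots,N-1,-1)\in\overline\Gamma_{N-1}\subset\overline\Gamma_k$, we get $D^2u\in\Cone_{Du}$.

Suppose that $H_k[u_j]\,dx$ converges weakly for every sequence $u_j\in C^\infty(\Omega)\cap\Psi_k(\Omega)$ which tends to $u$ almost everywhere and in $L^1(\Omega)$. By interlacing two sequences, we see that the limit is always the same Radon measure $\lambda$. Fix $|z_0|\le1/(10N)$ and a small $r>0$, and put
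\begin{equation*}
 \psi=\frac{|z-z_0|^2}r,\qquad v_m=\max\{u,\psi-m\},\qquad Q=\{|y|<r,\ |z-z_0|<3r\}.
\end{equation*}
The functions $v_m$ are continuous, bounded and admissible in $\Omega_0$, and they decrease to $u$. Applying our assumption to $R_{\delta_m}v_m$, with $\delta_m\to0$ fast enough, we find that $\mu_k[v_m]\rightharpoonup\lambda$ in $\Omega$.

We compare $v_m$ with the convex function
\begin{equation*}
 h=|y|+\frac\psi2+r.
\end{equation*}
On $\overline Q$ we have $h\le13r/2$. For large $m$ this gives $h-m<v_m$ on $\partial Q$, because $u$ is bounded below where $|y|=r$, and $\psi=9r$ where $|z-z_0|=3r$. On the disc $P=\{y=0,\ |z-z_0|\le r\}$, on the other hand, $v_m=\psi-m<h-m$. Let $\tilde v_m$ equal $\max\{v_m,h-m\}$ in $Q$ and $v_m$ elsewhere. Then $\tilde v_m$ is admissible, it equals $v_m$ outside a compact subset $F$ of $Q$, and it equals $h-m$ near $P$. Take $\eta\in C_c^\infty(Q)$ with $0\le\eta\le1$ and $\eta=1$ near $F$. By \eqref{eq:small-set} with $G=\emptyset$,
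\begin{equation}\label{eq:valley}
 \mu_k[v_m](\overline Q)\ge\int\eta\,d\mu_k[v_m]=\int\eta\,d\mu_k[\tilde v_m]\ge\mu_k[h](P).
\end{equation}

To estimate the right side, let $h_t=\sqrt{|y|^2+t^2}+\psi/2+r$. On the set $\{|y|\le t,\ |z-z_0|\le r\}$ we have $|Dh_t|\le2$. There the convex function $h_t$ has $k-1$ Hessian eigenvalues that are at least $1/(3t)$, and the others equal $1/r$. So $H_k[h_t]\ge c\,t^{1-k}r^{-1}$ on a set of volume $c\,t^{k-1}r^{N-k+1}$, and this set shrinks to $P$ as $t\to0$. By Proposition~\ref{prop:bounded},
\begin{equation*}
 \mu_k[h](P)\ge c(N,k)\,r^{N-k}.
\end{equation*}
Since $\overline Q$ is compact, \eqref{eq:valley} gives $\lambda(\overline Q)\ge c\,r^{N-k}$.

The measure $\lambda$ depends neither on $z_0$ nor on $r$. For small $r$, the ball $\overline B_{1/(6N)}(0)$ contains at least $c\,r^{-(N-k+1)}$ disjoint sets $\overline Q$ of this form. Hence $\lambda(\overline B_{1/(6N)}(0))\ge c/r$ for all small $r$, which is impossible for a Radon measure on $\Omega$.
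\end{proof}

\section{The Dirichlet Problem}\label{sec:dirichlet}

\begin{proof}[Proof of Corollary~\ref{cor:dirichlet}]
Clearly (1) implies (2). Assume (2), and let $B=B_R(0)$. We may suppose that $v\le-1$. Choose $\Lambda$ so large that $\psi=\Lambda(|x|^2-R^2)<v$ near $\spt\mu$. Replace $v$ by $\max\{v,\psi\}$, which equals $\psi$ near $\partial B$, and extend it by $\psi$ to $B_{2R}(0)$. We still have $\mu\le\mu_k[v]$, so $\mu=f\mu_k[v]$ for a Borel function $f$ with values in $[0,1]$.

Let $\mathcal F$ be the set of Borel functions $f:B\to[0,1]$ for which there is $u\in\Psi_k(B)$ with
\begin{equation*}
 \psi\le u\le0,\qquad\mu_k[u]=f\mu_k[v]\quad\text{in }B.
\end{equation*}
It suffices to show that $\mathcal F$ contains all such functions. The bounds $\psi\le u\le0$ pass to admissible almost everywhere limits, by upper semicontinuity and Corollary~\ref{cor:hartogs}(1). So Corollary~\ref{cor:hartogs}(3) and Theorem~\ref{thm:main} show that $\mathcal F$ is closed in $L^1(B,\mu_k[v])$. We may therefore assume that $f\in C_c^\infty(B)$.

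Since $R_\delta v$ is radial near $\partial B$, there are constants $c_\delta\to0$ such that
\begin{equation*}
 v_\delta=R_\delta v+\delta^2|x|^2-c_\delta
\end{equation*}
vanishes on $\partial B$. The functions $v_\delta$ are strictly admissible in $\overline B$ and converge pointwise to $v$. For sufficiently small constants $\varepsilon_\delta\in(0,\delta)$, Proposition~\ref{prop:existence} gives solutions of
\begin{equation*}
 H_k[u_\delta]=(1-\delta)fH_k[v_\delta]+\varepsilon_\delta\quad\text{in }B,\qquad u_\delta=0\quad\text{on }\partial B,
\end{equation*}
with $v_\delta\le u_\delta\le0$. By Corollary~\ref{cor:hartogs}, along a sequence $\delta\to0$ the functions $u_\delta$ converge almost everywhere to some $u\in\Psi_k(B)$ with $\psi\le u\le0$. Applying Theorem~\ref{thm:main} to $u_\delta$ and to $v_\delta$, we obtain $\mu_k[u]=f\mu_k[v]$. Hence $f\in\mathcal F$.
\end{proof}

\end{document}
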